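\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hin}{h_{\rm in}}
\title{Uniqueness and universality of droplet merging\\ in the thin-film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the thin-film equation
\[ h_t+(h^mh_{xxx})_x=0 \]
for $m\in[2,3]$, a range which includes Navier slip and no slip. We prove that the initial profile $\theta|x|$ has exactly one entropy solution, namely the self-similar solution which lifts the touch-down point. No symmetry, positivity or closeness to this solution is assumed. As a consequence, droplets which touch with equal contact angles merge according to a universal self-similar law, and periodic chains of such droplets evolve uniquely through the merging. The proof rests on a relative entropy whose dissipation is exactly quadratic, on a modulation of the length scale, and on new estimates for the self-similar profile.

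\medskip\noindent
\textbf{Short title:} Droplet merging in the thin-film equation.
\end{abstract}

\section{Introduction}

We study nonnegative solutions of
\begin{equation}\label{tfe}
h_t+(h^mh_{xxx})_x=0
\end{equation}
at the moment when two droplets meet. The function $h$ is the height of a viscous film driven by surface tension. The exponent $m=3$ models no slip at the substrate, and $m=2$ models Navier slip.

Near the point where two droplets with equal contact angles touch, the height is close to a cone $\theta|x|$. Cuesta, Kn\"upfer and Vel\'azquez \cite{CKV} constructed, for $0<m<4$, a self-similar solution which starts from the cone and becomes positive at once. They observed that for $2<m<4$ the cone may also stay at rest, or lift after an arbitrary delay, and they raised the question of a selection criterion. They conjectured uniqueness for $m\le2$ and for $m\ge4$, and left open the uniqueness of entropy solutions. We show that for $2\le m\le3$ the zero contact angle condition alone selects their solution, and that this solution governs the merging of actual droplets.

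Let $\Omega$ be the line $\R$ or a circle $\T$. Let $\hin\ge0$ be Lipschitz continuous, with $\hin''$ a finite measure.

\begin{definition}[Weak solution]\label{def-weak}
A continuous function $h\ge0$ on $\Omega\times[0,\infty)$ with $h(\cdot,0)=\hin$ is a weak solution if it is smooth in $\{h>0,\ t>0\}$ and the following conditions hold. The function $v:=h-\hin$ belongs to $L^\infty_{\rm loc}([0,\infty);H^1(\Omega))$ and satisfies
\begin{equation}\label{energy}
\frac12\int_\Omega v_x^2(t)\,dx+\int_0^t\!\!\int_{\{h>0\}}h^mh_{xxx}^2\le\langle\hin'',v(t)\rangle\qquad\text{for }t>0.
\end{equation}
Moreover $h_t+J_x=0$ in distributions, where $J:=h^mh_{xxx}\mathbf 1_{\{h>0\}}$.
\end{definition}

On $\T$, \eqref{energy} is the usual energy inequality. The form given here also makes sense for the cone, whose energy is infinite.

\begin{definition}[Entropy solution]\label{def-entropy}
A weak solution has zero contact angle in an open set $I\subset\Omega$ if
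\begin{equation}\label{zca}
\int_0^t\!\!\int_{K\cap\{h>0\}}\Big(hh_{xx}^2+\frac{h_x^4}{h}\Big)<\infty
\end{equation}
for all compact $K\subset I$ and all $t>0$. If $I=\Omega$, we call it an entropy solution.
\end{definition}

\begin{remark}[Entropy estimates]
The solutions constructed by positive approximation in \cite{BBD,BP} satisfy a bound for $\iint(h^sh_{xx}^2+h^{s-2}h_x^4)$, $0<s<1$, whenever $\hin^{2+s-m}$ is integrable. Hence entropy solutions on $\T$ exist for all data if $m<3$. For $m=3$ they exist if some negative power of $\hin$ is integrable. Condition \eqref{zca} is weaker than each of these bounds, and it contains no reference to an approximation scheme.
\end{remark}

Weak solutions go back to Bernis and Friedman \cite{BF}. Beretta, Bertsch and Dal Passo \cite{BBD} showed that they are not unique and asked whether a zero contact angle restores uniqueness. Uniqueness is known near special profiles, see e.g.\ \cite{GGKO,GKO,John,Kn}. Taranets and Chugunova \cite{TC} recently proved it in a class defined by the local structure of the contact points. Their class excludes the lifting of a touch-down point and every other change in the number of contact zones. The result closest in spirit to ours is the uniqueness theorem of Majdoub, Masmoudi and Tayachi \cite{MMT} for $m=1$ and a Dirac mass as initial data. For $m=1$, global convergence to the source-type solution is due to Carrillo and Toscani \cite{CT}.

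On the physical side, Hern\'andez-S\'anchez, Lubbers, Eddi and Snoeijer \cite{HLES} computed the self-similar solution for $m=3$ numerically. They found that it describes their coalescence experiments, in which the bridge between two drops of contact angle $\theta$ grows like $\theta^4t$. To our knowledge, it has not been proved before that solutions of \eqref{tfe} must obey this law.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec-results} contains the results and an outline of the argument. The proofs are given in Section~\ref{sec-proof}.

\section{Statement of the results}\label{sec-results}

Let $m\in[2,3]$ and $\alpha:=1/(4-m)$. By \cite[Theorem~2.1, Lemma~3.9, Proposition~3.10]{CKV} and a rescaling of $y$, there is a smooth even function $F$ with
\begin{equation}\label{ode}
F-yF'+(F^mF''')'=0,\qquad F(0)=1,\qquad F''(0)=:\kappa>0.
\end{equation}
It satisfies $F'\ge0$ for $y>0$ and $F/y\to a>0$ as $y\to\infty$. The functions $F-yF'$, $F''$ and $F'''$ decay faster than any power. By \eqref{ode}, the same is true of $F-ay$ and all its derivatives. We fix one such $F$ and set
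\[
L_*(t):=\big((4-m)t\big)^\alpha,\qquad H(x,t):=L_*(t)F\Big(\frac{x}{L_*(t)}\Big),\qquad H_\theta(x,t):=\frac\theta aH\Big(x,\frac{\theta^m}{a^m}t\Big).
\]
The function $H_\theta$ is an entropy solution with initial data $\theta|x|$. Indeed, \eqref{energy} holds with equality, and the inner integral in \eqref{zca} is $O(1+|\log t|)$.

\begin{theorem}[Uniqueness for the cone]\label{thm-cone}
Let $\Omega=\R$ and $\hin=\theta|x|$ with $\theta>0$.
\begin{enumerate}
\item[(i)] If $m\in[2,3]$, then $H_\theta$ is the only entropy solution.
\item[(ii)] If $m\ge4$, then $h=\theta|x|$ is the only weak solution.
\end{enumerate}
\end{theorem}

Next let $\Omega=\T$. We call $\hin$ a \emph{droplet configuration} if it has zeros $x_1,\dots,x_n$ such that $\hin$ is smooth on each closed arc between consecutive $x_i$. It may vanish identically on some arcs. We call $x_i$ a \emph{symmetric touch-down point} of slope $\theta>0$ if
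\[ \hin(x)=\theta|x-x_i|+O(|x-x_i|^2). \]
An example is the pair of droplets $(\theta|x|-x^2)_+$, whose merging is treated formally in the appendix of \cite{CKV}.

\begin{theorem}[Universality of merging]\label{thm-merge}
Let $m\in[2,3]$, and let $\hin$ be a droplet configuration with a symmetric touch-down point of slope $\theta$ at $0$. Let $h$ be a weak solution with zero contact angle near $0$. Then
\[
\lambda^{-1}h(\lambda x,\lambda^{4-m}t)\to H_\theta(x,t)\qquad\text{as }\lambda\to0,
\]
locally uniformly in $\R\times[0,\infty)$ and in $C^\infty_{\rm loc}(\R\times(0,\infty))$. In particular,
\[
h(0,t)=\big((4-m)a^{-4}\theta^4t\big)^{\frac1{4-m}}(1+o(1))\qquad\text{as }t\to0.
\]
\end{theorem}

For $m=3$ this is the law of \cite{HLES}, where the value $a^{-4}\approx0.8188$ is computed.

\begin{theorem}[Uniqueness through merging]\label{thm-unique}
Let $m\in[2,3]$, and let $\hin$ be a droplet configuration all of whose zeros are symmetric touch-down points. There is $t_*=t_*(\hin,m)>0$ such that all entropy solutions coincide on $\T\times[0,t_*]$. They are positive and smooth for $0<t\le t_*$.
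\end{theorem}

\textbf{Strategy of the proof.} Define $\varphi$ by $\varphi''(\rho)=\rho^{-m}$ and $\varphi(1)=\varphi'(1)=0$. For two positive solutions $h$ and $g$ we have the identity
\begin{equation}\label{rel}
\frac d{dt}\int g\,\varphi\Big(\frac hg\Big)=-Q_g(h-g)+(m-1)\int g_t\,\varphi\Big(\frac hg\Big),
\end{equation}
where
\[
Q_g(w):=\int\Big(g^m\Big(\frac wg\Big)_x\Big)_xw_{xx}.
\]
The functional is the Bernis--Friedman entropy with weight $g^{m-1}$, up to affine terms. The point is that $Q_g$ is exactly quadratic, however far $h$ is from $g$.

The form $Q_F$ is not positive. In self-similar variables it is helped by a damping term, but the damping grows only linearly for large $h/g$. We therefore compare $h$ with $LF(x/L)$ and let $L(t)$ run faster whenever $h$ lies too far above this profile. This yields a Lyapunov functional and a Liouville theorem, from which the other results follow by blow-up.

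Localized entropies were used for \eqref{tfe} by Bernis \cite{Be}. Our modulation is analogous to the shifts in the relative entropy method for shocks \cite{Le}. Adding exact derivatives to reduce an integral inequality to an algebraic one is the technique of \cite{JM}. No numerical computation enters the proofs. All decimal constants come from elementary inequalities in one variable.

\medskip
\textbf{Discussion.} For $2<m\le3$, Theorem~\ref{thm-cone}(i) gives a selection criterion for the non-uniqueness found in \cite{CKV}. For $m=2$ it proves the uniqueness conjectured there, in the class of entropy solutions. Part (ii), which is elementary, proves the conjecture for $m\ge4$ in the class of Definition~\ref{def-weak}. We do not treat $m\in(0,2)\cup(3,4)$ or unequal contact angles. We also do not decide whether maximal dissipation is an equivalent criterion.

\section{Proof of the results}\label{sec-proof}

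Unless stated otherwise, $m\in[2,3]$. We write
\[ k:=m-1\in[1,2],\qquad \nu:=m-2\in[0,1]. \]

\subsection{Estimates for the profile}

In this subsection $y\ge0$. We set
\[
P:=F-yF',\qquad q:=F'',\qquad G:=-F^mF''',\qquad W:=\frac{yF'}F=1-\frac PF .
\]
Then \eqref{ode} reads
\begin{equation}\label{sys}
P'=-yq,\qquad q'=-\frac{G}{F^m},\qquad G'=P,\qquad (P,q,G)(0)=(1,\kappa,0).
\end{equation}
If $P,-q,G$ were all nonnegative, or all nonpositive, at some point, their moduli would be nondecreasing from there on. This contradicts their decay. Hence
\begin{equation}\label{sign}
P,\ -q,\ G\ \text{ never have a common weak sign.}
\end{equation}
The function $P$ has a first zero $y_1$, since $\int_0^\infty P=0$. By \eqref{sign}, $q>0$ on $[0,y_1]$. Since $P\to0$, the function $q$ has a first zero $y_2>y_1$, and \eqref{sign} gives $G>0$ on $(0,y_2]$. Thus $P$ and $q$ decrease on $[0,y_2]$. Subscripts $1,2$ on $F,F',q,G$ denote values at $y_1,y_2$.

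We use two energies, the first of which is taken from \cite{CKV}:
\begin{align}
e_1&:=qG+\frac{P^2}{2y},& e_1'&=-\frac{G^2}{F^m}-\frac{P^2}{2y^2},\label{e1}\\
e_2&:=qP+\frac{G^2}{2F^m},& e_2'&=-yq^2-\frac m2\frac{G^2F'}{F^{m+1}}.\label{e2}
\end{align}
Both decrease to $0$ and are therefore nonnegative. Finally, for $z\ge1$ let
\[
\Phi(z):=\int_0^{\log z}e^{\nu s/2}\,ds,\qquad c_\nu:=\sqrt8\Big(\frac{1-\nu}e+\frac\nu2\Big).
\]
The function $\Phi$ is convex in $\nu$. Checking $\nu=0$ and $\nu=1$, we obtain
\begin{equation}\label{Phi}
\sqrt8\,\Phi(z)\le c_\nu z,\qquad c_\nu^2\le\frac{2m}3,\qquad \Phi(z)^2\le\frac16\Big(1+\frac{2\nu}3\Big)(z^2-1).
\end{equation}
The last bound uses $\log^2z\le0.162(z^2-1)$ and $4(\sqrt z-1)^2\le0.27(z^2-1)$.

\begin{lemma}[The convex part]\label{lem-convex}
We have $\kappa^2\ge1/3$, and the following hold on $[0,y_2]$.
\begin{enumerate}
\item[(i)] $q\le F'/y$ and $F(2-W)\ge2$.
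\item[(ii)] $yqF\ge F'P$. Consequently $FP\le1$, $FF'/y\ge\kappa$, $F^2\ge1+\kappa y^2$ and $(y^2+\kappa^{-1})F'\ge yF$.
\item[(iii)] $mF^mq^2\le2$ and $mF^\nu F'^4\le8\Phi(F)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i):} The function $F'$ is concave, so $yq\le F'$ and $F-1\ge yF'/2$.

\emph{(ii):} Let $X:=yqF-F'P$. Then $X(0)=0$ and $X>0$ on $[y_1,y_2]$. On $(0,y_1)$, \eqref{sys} gives
\[
\Big(\frac X{F^3}\Big)'=\frac{F'^2P}{F^4}(3-K),\qquad K:=\frac{yG}{F^\nu F'^2P}.
\]
Suppose that $X<0$ on a maximal interval in $(0,y_1)$. There $yq/F'=\tau(1-W)$ with $\tau\in(0,1)$. Since $G\le y$, we have $yP/G\ge P\ge1-W$. Therefore
\[
\frac{yK'}K=1+\frac{yP}G-\nu W-\tau(2-3W)\ge(1-\tau)(2-kW)+\tau(4-m)W>0.
\]
So $(X/F^3)'$ can change sign only from positive to negative on this interval. This is impossible, because $X$ is negative inside and vanishes at both ends. Hence $X\ge0$. Since $K(0+)=\kappa^{-2}$, we also get $\kappa^2\ge1/3$.

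Now $(FP)'=-X$ and $(FF'/y)'=X/y^2$. This gives $FP\le1$, $FF'/y\ge\kappa$ and
\[
1+\kappa y^2\le F^2\le1+y^2\,\frac{FF'}y\le(\kappa^{-1}+y^2)\frac{FF'}y .
\]

\emph{(iii):} The function $FqG/F'$ equals $1$ at $0$ and $0$ at $y_2$. Let $R\ge1$ be its maximum. Then
\[
\frac{q^2}2=\int_y^{y_2}\frac{qG}{F^m}\le\frac R{mF^m}.
\]
If $R>1$, the maximum is attained at an interior point. At that point $G=RF'/(Fq)$ and
\[
Rq=(FqG)'=F'qG-\frac{G^2}{F^k}+FPq\le\frac{RF'^2}F\Big(1-\frac m2\Big)+q\le q,
\]
a contradiction. Thus $R=1$, which proves the first bound. The second follows by integrating $(F'^2)'=2qF'\le2\sqrt{2/m}\,F^{-m/2}F'$.
\end{proof}

\begin{lemma}[The oscillatory part]\label{lem-tail}
\leavevmode
\begin{enumerate}
\item[(i)] For $y\ge y_1$ we have $F\ge2$ and $|W-1|\le1/6$.
\item[(ii)] For $y\ge y_2$ we have $mF^\nu q^2\le1/35$ and $mF^m\le c_\nu^2y_2y^3$.
\item[(iii)] $\int_{y_1}^\infty P^2/F\,dy\le2.74$.
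\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Lemma~\ref{lem-convex}(i) gives $F_1\ge2$. Let $\Theta:=(y^2+\kappa^{-1})e_2+P^2$. Then $\Theta(0)=2$, and by Lemma~\ref{lem-convex}(ii) we have on $[0,y_2]$
\[
\Theta'=-(y^2+\kappa^{-1})yq^2-\frac{G^2}{F^m}\Big(\frac m2(y^2+\kappa^{-1})\frac{F'}F-y\Big)\le-(y^2+\kappa^{-1})yq^2 .
\]
The same lemma gives $(y^2+\kappa^{-1})q\ge P$, so $\Theta'\le PP'$ on $[0,y_1]$. With $p:=|P(y_2)|$ we obtain
\begin{equation}\label{p}
p^2\le\Theta(y_2)\le\Theta(y_1)\le3/2 .
\end{equation}
For $y\in[y_1,y_2]$ put $z:=|P(y)|$. The Cauchy--Schwarz inequality yields
\[
(1+z)^2=\Big(\int_0^ysq\,ds\Big)^2\le(2-z^2)\,\tfrac12\log(1+\kappa y^2)\le(2-z^2)\log F .
\]
If $F<7z$, then $\log F<2z+0.26$, and hence $0.48-2z+1.26z^2+2z^3<0$. This is false, since $2z^3\ge0.96z-0.256$ and $0.224-1.04z+1.26z^2>0$. So $|P|\le F/7$ on $[y_1,y_2]$.

\emph{Step 2.} Let $y\ge y_2$. By \eqref{e1},
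\begin{equation}\label{tail}
\int_{y_2}^\infty\Big(\frac{G^2}{F^m}+\frac{P^2}{2y^2}\Big)dy=e_1(y_2)=\frac{p^2}{2y_2}.
\end{equation}
Where $qP<0$, \eqref{sign} gives $qG>0$ and thus $P^2/y\le2e_1\le p^2/y_2$. Elsewhere $P^2/y$ is nonincreasing. Hence $P^2/y\le p^2/y_2$ throughout. Using $(F/y)'=-P/y^2$ and \eqref{tail}, we find
\begin{equation}\label{slope}
\frac{|P|}y\le\frac p{y_2},\qquad\frac{F_2-p}{y_2}\le\frac Fy\le\frac{F_2+p}{y_2}=F_2',\qquad F'\ge\frac{F_2-2p}{y_2}.
\end{equation}
Since $p\le F_2/7$, this proves (i). Next,
\[
q^2\le\int_y^\infty\frac{G^2}{F^m}\int_y^\infty\frac1{F^m}\le\frac{p^2}{2k(F_2-2p)F^k}.
\]
As $m\le2k$, we get $mF^\nu q^2\le p^2/(F_2(F_2-2p))\le1/35$. Finally, by Lemma~\ref{lem-convex}(iii) and \eqref{Phi},
\[
mF^m\le mF_2'^my_2^{m-3}y^3\le mF_2'^4F_2^{\nu-2}y_2y^3\le c_\nu^2y_2y^3.
\]

\emph{Step 3.} Integrals without limits are taken over $(y_1,\infty)$. Put $I:=\int qG$. By (ii), \eqref{Phi}, \eqref{p} and \eqref{tail}, we have $\int_{y_2}^\infty G^2/y^3\le1/2$. Since $0<G\le G_1$ on $[y_1,y_2]$,
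\[
\int\frac{G^2}{y^3}\le\frac{G_1^2}{2y_1^2}+\frac12 .
\]
On $[0,y_1]$ we have $P\le1/F$ and $F\ge\max\{1,F_1y/y_1\}$. Thus
\[
G_1/y_1\le(1+\log F_1)/F_1\le(1+\log2)/2,
\]
and so $\int G^2/y^3\le0.86$. We now integrate the identities
\begin{gather*}
(ye_1)'=qG-\frac{yG^2}{F^m},\qquad(y^2e_2+P^2)'=-y^3q^2+\Big(1-\frac{mW}2\Big)\frac{yG^2}{F^m},\\
\Big(\frac{GP}y+\frac{G^2}{2y^2}\Big)'=\frac{P^2}y-qG-\frac{G^2}{y^3}.
\end{gather*}
The proof of Lemma~\ref{lem-convex}(iii) shows that $y_1e_1(y_1)=y_1q_1G_1\le y_1F_1'/F_1=1$. So the first identity gives $\int yG^2/F^m\le I+1$. The second gives $\int y^3q^2\le\frac32+\frac16(I+1)$. By Cauchy--Schwarz, $I^2\le0.86(\frac53+\frac I6)$, whence $I\le1.28$. The third identity now gives $\int P^2/y\le1.78$.

Finally, $F/y$ increases on $[y_1,y_2]$, and $(F_1/y_1)^2=F_1F_1'/y_1\ge\kappa$. With \eqref{slope}, this yields $F/y\ge\frac67\,3^{-1/4}>0.651$ for $y\ge y_1$, and (iii) follows.
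\end{proof}

\subsection{A coercivity estimate}

Let $f\in H^2_{\rm loc}(\R)$ be nonnegative. Assume that $w:=f-F$ and its derivatives decay faster than any power. We write $r:=w/F\ge-1$, $\varphi=\varphi(1+r)$, and
\[
D:=2F-kP=F(1-\nu+kW)\ge0,\qquad\sigma:=D\varphi+Pr.
\]
With integrals over $\R$, we define
\[
\cE:=\int F\varphi,\qquad\Delta:=\int D\varphi,\qquad\cT:=\frac14\int F^kw''^2,\qquad\Sigma:=\int_{\{r>0\}}\sigma_+ .
\]
We assume that $\cE<\infty$. We shall use the inequality
\begin{equation}\label{phi}
\varphi(1+r)\ge\frac{r^2}{2(1+mr/3)}\qquad\text{for }r>-1.
\end{equation}
It is an equality for $m=3$. For $m<3$, Euler's integral formula shows that $2\varphi/r^2={}_2F_1(1,m;3;-r)$ is the mean of $(1+\xi r)^{-1}$, where $\xi$ has the beta distribution with parameters $(m,3-m)$. So \eqref{phi} is Jensen's inequality.

\begin{lemma}[The quadratic form]\label{lem-form}
We have
\begin{equation}\label{form}
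Q_F(w)\ge\cT-\frac1{2m}\int\Lambda Dr^2,
\end{equation}
where $\Lambda=\Lambda(y)$ satisfies $\Lambda\le0.8$ for $|y|\le y_1$ and $\Lambda\le1.03$ for $|y|\ge y_1$.
\end{lemma}

\begin{proof}
For any function $\psi$ of at most polynomial growth, adding $\int(\psi ww')'=0$ shows that $Q_F(w)$ is the integral of
\begin{equation}\label{integrand}
F^kw''^2+\Big(\nu F^\nu F'w'+\big(\psi-(F^\nu F')'\big)w\Big)w''+\psi w'^2+\psi'ww'.
\end{equation}
We choose $\psi:=F^\nu u$ with $u:=F'/y>0$. Then
\[
(F^\nu F')'-\psi=y\psi'=\psi Z,\qquad Z:=\frac qu+\nu W-1 .
\]
Set aside $\frac14F^kw''^2$ and minimize the rest over $w''$. Since $\psi/F^k=W/y^2$, the result is
\[
\psi\Big(1-\frac{\nu^2W}3\Big)w'^2+\frac{\psi Z}y\Big(1+\frac{2\nu W}3\Big)ww'-\frac{\psi Z^2W}{3y^2}w^2 .
\]
Minimizing over $w'$ gives \eqref{form} with
\[
\Lambda=mF^\nu u^2Z^2\,\frac{3+4kW}{2W(3-\nu^2W)(1-\nu+kW)} .
\]
It remains to bound $\Lambda$ for $y\ge0$. By Lemma~\ref{lem-convex} and $u=F'^2/(WF)$,
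\begin{equation}\label{qu}
mF^\nu q^2\le\frac2{F^2}\le\frac{(2-W)^2}2,\qquad mF^\nu u^2\le\frac{8\Phi(F)^2}{W^2F^2}\qquad\text{on }(0,y_2].
\end{equation}

\emph{Case 1: $y\le y_1$ and $Z\ge0$.} Here $W\le1$ and $q\le u$, so $uZ\le\nu Wq$. Also $1-\nu+kW\ge2W$. Thus
\[
\Lambda\le\frac{(2-W)^2(3+8W)}{8(3-W)}\le0.8 .
\]
The maximum of the middle expression on $[0,1]$ is $0.796\ldots$

\emph{Case 2: $y\le y_1$ and $Z<0$.} Lemma~\ref{lem-convex}(ii) gives $q/u\ge1-W$ and $WF^2\ge F^2-1$. Hence $|Z|\le(1-\nu)W$, and \eqref{Phi} gives $mF^\nu u^2W\le\frac43(1+\frac{2\nu}3)$. Since $(1-\nu)(3+4kW)\le\frac72(1-\nu+kW)$, we obtain
\[
\Lambda\le\frac73\,\frac{(1+2\nu/3)(1-\nu)}{3-\nu^2}\le\frac79 .
\]

For $y\ge y_1$ we have $\frac56\le W\le\frac76$, and therefore
\[
\frac{3+4kW}{1-\nu+kW}=4+\frac{4\nu-1}{2+k(W-1)}\le3.572+2.4\nu .
\]

\emph{Case 3: $y_1\le y\le y_2$ and $Z\ge0$.} Here $W\ge1$ and $uZ\le q+(W-1)u$. By \eqref{qu} and $c_\nu\le\sqrt2$,
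\[
\sqrt{mF^\nu}\,uZ\le\frac{2-W}{\sqrt2}+\sqrt2\,(W-1)=\frac W{\sqrt2}.
\]
So $\Lambda\le6W/(4(3-W))<1$.

\emph{Case 4: the remaining $y\ge y_1$.} We claim that
\[
\sqrt{mF^\nu}\,u|Z|\le0.17+c_\nu W|1-\nu W| .
\]
On $[y_1,y_2]$ this follows from $|Z|\le1-\nu W$ and \eqref{qu}. For $y\ge y_2$ it follows from Lemma~\ref{lem-tail}(ii), because $F^{\nu/2}u=WF^{m/2}/y^2$.

Now $|1-\nu W|\le1-\frac56\nu$ and $c_\nu\le1.041+0.374\nu$. So the right-hand side of the claim is at most $1.311\sqrt W(1-0.4\nu)(1-0.25\nu^2)$. Consequently
\[
\Lambda\le1.311^2\cdot0.596\cdot(1-0.4\nu)^2(1+0.68\nu)\cdot\frac{(1-0.25\nu^2)^2}{1-0.39\nu^2}\le1.311^2\cdot0.596<1.03 .\qedhere
\]
\end{proof}

The next proposition is the basis of the modulation. If $\Sigma$ is large, then $\int\sigma>0$. If it is not, then $Q_F+\Delta$ is coercive.

\begin{proposition}[Coercivity]\label{prp-coerc}
\leavevmode
\begin{enumerate}
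\item[(i)] $\int\sigma\ge\Sigma-2.85$.
\item[(ii)] If $\Sigma\le3$, then $Q_F(w)+\Delta\ge\frac1{100}(\cT+\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{(i):} We use \eqref{phi} and minimize over $r$ to get
\[
\sigma_-\le\frac{2P^2}{\big(\sqrt D+\sqrt{D+2mP/3}\big)^2},\qquad D+\frac{2m}3P=2F+\Big(1-\frac m3\Big)P .
\]
For $|y|\ge y_1$, Lemma~\ref{lem-tail}(i) gives $\sigma_-\le P^2/(3.6F)$. This region contributes at most $2\cdot2.74/3.6<1.53$.

For $|y|\le y_1$ we get $\sigma_-\le P^2/(\sqrt F+\sqrt{F-P})^2$. Write $\sqrt\kappa|y|=\sinh\xi$. Then $F\ge\cosh\xi$ and $P\le1/\cosh\xi$, so $\sigma_-\le e^{-2\xi}/\cosh\xi$. This region contributes at most $\kappa^{-1/2}\le3^{1/4}<1.32$.

\emph{(ii):} Let $r\ge0$. If $P\ge0$, then
\[
\sigma=2F\varphi+P\int_1^{1+r}s^{-k}ds\ge2F\varphi .
\]
If $P<0$, then $D\ge2F$ and $|P|\le F/6$. In both cases, \eqref{phi} gives
\[
\sigma\ge F\Big(\frac{r^2}{1+r}-\frac r6\Big)\ge\frac7{12}w-\frac F4 .
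\]
The right-hand side is negative when $r\le0$. So its integral over any interval is at most $\Sigma\le3$.

We average over $[y-2,y+2]$. Since $F''\le1$, the mean of $F$ is at most $F(y)+\frac23$. The mean of $w$ differs from $w(y)$ by $\int_{-2}^2\frac18(2-|s|)^2w''(y+s)\,ds$, which is at most $\sqrt{4\cT/5}$ in modulus. Hence
\[
w\le\tfrac{11}7+\tfrac37F+\sqrt{4\cT/5}\qquad\text{on }\R .
\]
Thus $r\le2+\sqrt{4\cT/5}$ everywhere. For $|y|\ge y_1$, where $F\ge2$, we have $r\le\frac{17}{14}+\sqrt{\cT/5}$.

Let $\bar\Lambda:=0.81$ for $|y|\le y_1$ and $\bar\Lambda:=1.05$ otherwise, so that $\Lambda\le0.99\bar\Lambda$. By \eqref{phi},
\[
\frac{\bar\Lambda}{2m}Dr^2\le(1+\gamma)D\varphi,\qquad\gamma:=\Big(\bar\Lambda\Big(\frac12+\frac r3\Big)-1\Big)_+ .
\]
Note that $\gamma>0$ implies $r>19/14$. For $|y|\le y_1$ we have
\[
\gamma\le\big(0.27\sqrt{4\cT/5}-0.055\big)_+\le0.27\,\cT,
\]
and $D\varphi\le\sigma$ wherever $\gamma>0$. For $|y|>y_1$ we have
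\[
\gamma\le\big(0.35\sqrt{\cT/5}-0.05\big)_+\le0.13\,\cT .
\]
In this region $\gamma>0$ implies $\sigma\ge0.7D\varphi$. This is clear if $P\ge0$. If $P<0$, it follows from $|P|r\le Fr/6$ and $D\varphi\ge\frac{19}{33}Fr$.

Altogether, $\int\gamma D\varphi\le0.27\,\cT\Sigma\le\cT$. By \eqref{form}, $Q_F(w)\ge\cT-0.99(\Delta+\cT)$.
\end{proof}

\subsection{A priori estimates and entropy formulas}

\begin{lemma}[Growth of the bridge]\label{lem-apriori}
Let $\hin$ be a droplet configuration, or the cone $\theta|x|$ with $x_1=0$. For a weak solution $h$ put
\[
N(t):=\sup_{s\le t}\|v_x(s)\|_{L^2}^2+\int_0^t\!\!\int_{\{h>0\}}h^mh_{xxx}^2+\sup_{s\le t}\max_ih(x_i,s).
\]
For a droplet configuration, $N(t)\le Ct^\alpha$ for $t\le1$. For the cone, $N\le CtN^{m-3}$ whenever $N>0$, for all $t$ and all $m>0$. The constants depend only on $\hin$ and $m$.
\end{lemma}

\begin{proof}
On $\T$, the energy inequality and conservation of mass bound $h$ and $N$ in terms of $\hin$. By \eqref{energy},
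\[
N(t)\le4\sup_{s\le t}\max_\mu|\langle\mu,v(s)\rangle|,
\]
where $\mu$ runs over $\hin''$ and the Dirac masses at the $x_i$. Let $\mu_\ell$ be the mollification of $\mu$ at the scale $\ell:=\varepsilon N(t)$. Then
\[
|\langle\mu-\mu_\ell,v\rangle|\le C\sqrt\ell\,\|v_x\|_{L^2}\le C\sqrt\varepsilon N .
\]
Within distance $\ell$ of the $x_i$ we have $h\le CN$ and $|\mu_\ell'|\le C\ell^{-2}$. Elsewhere $\mu_\ell'$ is bounded, and for the cone it vanishes. Hence
\[
|\langle\mu_\ell,v(s)\rangle|=\Big|\int_0^s\!\!\int\mu_\ell'J\Big|\le C\sqrt N\,\big(t(\varepsilon^{-3}N^{m-3}+1)\big)^{1/2},
\]
and the summand $1$ is absent for the cone. Fixing a small $\varepsilon$, we get $N\le Ct(N^{m-3}+1)$, respectively $N\le CtN^{m-3}$. Since $\alpha\le1$, the lemma follows.
\end{proof}

In particular, with $d(x)$ denoting the distance to $\{x_i\}$,
\begin{equation}\label{vbound}
|v(x,t)|\le C\big(t^\alpha+\sqrt{t^\alpha d(x)}\big).
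\end{equation}

We use two standard facts, see \cite{BF,Ei}.
\begin{enumerate}
\item[(R1)] Local bounds for $h$ in $L^\infty_tH^1_x$ and for $J$ in $L^2$ give a local bound for $h$ in $C^{1/2,1/8}_{x,t}$.
\item[(R2)] If in addition $h$ is bounded below by a positive constant on a cylinder, then all its derivatives are bounded on smaller cylinders. This holds up to $t=0$ where $\hin$ is smooth.
\end{enumerate}
Fact (R2) is parabolic Schauder theory applied to a primitive $U$ of $h$, which solves $U_t+h^mU_{xxxx}=0$.

We next derive local entropy inequalities from \eqref{zca}. For $s\in\{0,\frac15\}$ define $\Gamma_s$ by $\Gamma_s''(h)=h^{s-m}$ and $\Gamma_s(1)=\Gamma_s'(\infty)=0$. Put
\[
B_\zeta(u,z):=\int\Big(\zeta u_x-\frac{\zeta_xu}k\Big)_xz_{xx}.
\]
The following lemma uses \eqref{energy} only through local bounds for $\|h_x\|_{L^2}$ and for the dissipation.

\begin{lemma}[Entropy inequalities]\label{lem-entropy}
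Let $h$ have zero contact angle in $I$, and let $0\le\chi\in C_c^\infty(I)$. Let $0\le t_1<t_2$, and assume that $\int\chi^4\Gamma_s(h(t_1))<\infty$. Then
\begin{multline}\label{ent1}
\Big[\int\chi^4\Gamma_s(h)\Big]_{t_1}^{t_2}+c\int_{t_1}^{t_2}\!\!\int_{\{h>0\}}\chi^4\big(h^sh_{xx}^2+sh^{s-2}h_x^4\big)\\
\le C_\chi\int_{t_1}^{t_2}\!\!\int_{{\rm supp}\,\chi}h^s(h^2+h_x^2).
\end{multline}
If $s=0$, then $h(t)\in H^2_{\rm loc}(\{\chi>0\})$ for a.e.\ $t\in(t_1,t_2)$. Moreover, if $\zeta=\chi^4A$ with $A>0$ smooth in $x$ and $C^1$ in $t$, then
\begin{equation}\label{ent2}
\Big[\int\zeta\Gamma_0(h)\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(\int\zeta_t\Gamma_0(h)\,dx-B_\zeta(h,h)\Big)dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta(h):=h(h+\delta)^{s-1}$, which is concave and increases to $h^s$ as $\delta\downarrow0$. Define $\Gamma$ by $\Gamma''=\beta h^{-m}$ and $\Gamma(1)=\Gamma'(\infty)=0$, and let $b:=-h^m\Gamma'$. For $z\ge h$ we have $\beta(z)\le\min\{\beta(h)z/h,\,z^s\}$. Taking the geometric mean of these two bounds, we obtain
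\begin{equation}\label{b}
b/h+|b'|+\beta\le C\sqrt{\beta h^s}.
\end{equation}
We claim that $\frac d{dt}\int\zeta\Gamma(h)-\int\zeta_t\Gamma(h)$ equals
\begin{equation}\label{renorm}
\int_{\{h>0\}}\Big(-\zeta\beta h_{xx}^2+\tfrac13\zeta\beta''h_x^4+\tfrac13\zeta_x\beta'h_x^3+\big(\zeta_x(b'-\beta)h_x+\zeta_{xx}b\big)h_{xx}\Big).
\end{equation}
To see this, first replace $\beta$ by $\beta\,\eta(h/\varepsilon)$, where $\eta$ is a nondecreasing cutoff which vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $\zeta\Gamma'(h)$ is an admissible test function, and we obtain
\[
\int_{\{h>0\}}(\zeta\beta h_x-\zeta_xb)h_{xxx}.
\]
Integration by parts gives \eqref{renorm}. The term with $b$ produces no contribution from $\{h=0\}$. Indeed, $b$ is a multiple of $h^m$ near $0$, and a cutoff at small heights creates an error controlled by $h^{m-1}|h_xh_{xx}|$, which is integrable by \eqref{zca}.

Uniformly in $\varepsilon$, the truncated functions satisfy $\beta\le Ch$, $|\beta'|\le C$, $|\beta''|\le C/h$ and $b/h+|b'|\le C\sqrt h$. So \eqref{zca} allows us to let $\varepsilon\to0$ in \eqref{renorm}. The terms with $\Gamma$ converge monotonically on $\{h<1\}$ and uniformly elsewhere.

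Next, $0\le\beta'\le C(h+\delta)|\beta''|$. By Young's inequality, the second and third terms in \eqref{renorm} add up to at most
\[
-\tfrac16\zeta|\beta''|h_x^4+C(h+\delta)^3\beta' .
\]
The last expression tends to $Csh^{2+s}$ as $\delta\to0$. For $\zeta=\chi^4$, we absorb the remaining terms by \eqref{b} and let $\delta\to0$. This proves \eqref{ent1}.

Let $s=0$. For a.e.\ $t$, the function $h_x$ has limits at the endpoints of each component of $\{h>0\}$ which lie in $\{\chi>0\}$. These limits vanish by \eqref{zca}, and so $h(t)\in H^2_{\rm loc}$. Finally, $\beta\to1$, $b\to h/k$ and $b'\to1/k$ on $\{h>0\}$. Dominated convergence, based on \eqref{ent1}, gives \eqref{ent2}.
\end{proof}

\subsection{A Liouville theorem}

Equation \eqref{tfe} is invariant under
\[
h\mapsto\mu h(x,\mu^mt)\qquad\text{and}\qquad h\mapsto h_\lambda:=\lambda^{-1}h(\lambda x,\lambda^{4-m}t).
\]
By the first invariance, it suffices to consider $\theta=a$. For $C_0>0$, let $\cK$ be the class of functions which satisfy Definitions~\ref{def-weak} and~\ref{def-entropy} with $\hin=a|x|$, except that \eqref{energy} and the condition $v(t)\in L^2$ are replaced by
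\[
N(t)\le C_0t^\alpha\qquad\text{for all }t>0.
\]
This class is invariant under $h\mapsto h_\lambda$. In this subsection, constants depend on $C_0$.

\begin{lemma}[Far field and initial entropy]\label{lem-far}
Let $h\in\cK$.
\begin{enumerate}
\item[(i)] There is $Y_0$ such that, for $|x|\ge Y_0t^\alpha$ and all $j,l\ge0$,
\[
|\partial_x^jv|\le C_{j,l}|x|^{1-j}(t^\alpha/|x|)^l.
\]
\item[(ii)] There are times $t_0\to0$ at which $\int H\varphi(h/H)\,dx\le CL_*(t_0)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i):} By \eqref{vbound}, $h$ is bounded below on $\frac12\le|x|\le2$ for small $t$. By (R2), its derivatives are bounded on a smaller set, up to $t=0$. The initial data are linear there, so all time derivatives of $v$ vanish at $t=0$. Taylor's formula and scaling give (i).

\emph{(ii):} By scaling and (i), it suffices to find, for given $Y$, a time $t\in(\frac12,1)$ with $\int_{|x|\le Y}\Gamma_0(h(t))\le C$. For $m<3$ this is \eqref{ent1} with $s=0$ and $t_1=0$.

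For $m=3$ we take $s=\frac15$ and $t_1=0$. We obtain a time $t\in(\frac12,1)$ at which $z:=h^{11/10}$ is bounded in $H^2_{\rm loc}$ and $h^{-4/5}=z^{-8/11}$ is bounded in $L^1_{\rm loc}$. Since $z\ge0$, we have $z(x)\le C(z(x_0)+|x-x_0|^{3/2})$ locally. As $\frac32\cdot\frac8{11}>1$, this forces $z(x_0)\ge c>0$ for $|x_0|\le Y$.
\end{proof}

\begin{lemma}[Relative entropy]\label{lem-rel}
Let $h\in\cK$. Let $L>0$ be a $C^1$ function, and write $L'=(1+\omega)L^{m-3}$. Evaluate the quantities of Section~3.2 at $f(y)=h(Ly,t)/L$. If $0<t_1<t_2$ and $\cE(t_1)<\infty$, then
\begin{equation}\label{lyap}
\cE(t_2)+\int_{t_1}^{t_2}L^{m-4}\Big(Q_F(w)+\Delta+\omega\int\sigma\Big)dt\le\cE(t_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $g:=LF(x/L)$ and $A:=g^k$. In physical variables, write $w=h-g$ and $r=w/g$. We have
\[
g\varphi(h/g)=A\big(\Gamma_0(h)-\Gamma_0(g)\big)+\frac wk,\qquad\partial_g\big[g\varphi(h/g)\big]=k\varphi-r .
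\]
Let $\zeta=\chi^4A$. By \eqref{ent2} and $h_t+J_x=0$, the following holds in integrated form:
\[
\frac d{dt}\int\chi^4g\varphi\le\int\chi^4g_t(k\varphi-r)-B_\zeta(w,h)-B_\zeta(g,h)+\frac1k\int(\chi^4)_xJ .
\]
The key cancellation is $Ag_x-A_xg/k=0$. It shows that $B_\zeta(g,h)$ involves only the support of $\chi_x$. Let $\chi\uparrow1$. By Lemma~\ref{lem-far}(i), the last two terms tend to zero.

Since $Aw_x-A_xw/k=g^mr_x$, we have
\[
B_A(w,w)=Q_g(w),\qquad B_A(w,g)=\int(g^mg_{xxx})_xr .
\]
Therefore
\begin{equation}\label{rel2}
\frac d{dt}\int g\varphi\le-Q_g(w)+k\int g_t\varphi-\int\big(g_t+(g^mg_{xxx})_x\big)r .
\end{equation}
Now insert $g_t=L'P$, $(g^mg_{xxx})_x=-L^{m-3}P$ and $\int g\varphi\,dx=L^2\cE$. This gives \eqref{lyap}.
\end{proof}

For smooth positive functions on $\T$, the same computation gives equality in \eqref{rel2}. This proves \eqref{rel}.

\begin{proposition}[Liouville theorem]\label{prp-liou}
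If $h\in\cK$, then $h=H$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the scale.} Whenever $L\ge L_*(t)$, \eqref{vbound} gives $r\le R_0$ with a fixed constant $R_0$. By \eqref{phi} and Lemma~\ref{lem-form}, we then have $Q_F(w)\ge\cT-C\Delta$. Moreover, $\Delta\le\int\sigma+C$, since $P$ is integrable.

If $\Sigma\ge3$, then $\int\sigma\ge0.15$ by Proposition~\ref{prp-coerc}(i), and so $\Delta\le C\int\sigma$. Hence there is a constant $\omega_0$ such that
\[
Q_F(w)+\Delta+\omega_0\int\sigma\ge\cT+\Delta\qquad\text{if }\Sigma\ge3\text{ and }L\ge L_*(t).
\]
Let $\omega(\Sigma)\in[0,\omega_0]$ be continuous, equal to $0$ for $\Sigma\le2.9$, and equal to $\omega_0$ for $\Sigma\ge3$. Then $\omega\int\sigma\ge0$ always. By Proposition~\ref{prp-coerc}(ii),
\begin{equation}\label{coer}
Q_F(w)+\Delta+\omega(\Sigma)\int\sigma\ge\frac1{100}(\cT+\Delta)\qquad\text{if }L\ge L_*(t).
\end{equation}

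The quantity $\Sigma$ involves only the set $\{r>0\}$. By the continuity of $h$ and Lemma~\ref{lem-far}(i), it is a continuous function of $(t,L)$. Let $t_0$ be one of the times in Lemma~\ref{lem-far}(ii). By Peano's theorem, the problem
\[
L'=\big(1+\omega(\Sigma(t,L))\big)L^{m-3},\qquad L(t_0)=L_*(t_0),
\]
has a $C^1$ solution on $[t_0,\infty)$. It satisfies $L_*\le L\le(1+\omega_0)^\alpha L_*$.

\emph{Step 2: decay.} By \eqref{lyap} and \eqref{coer}, $\cE$ is nonincreasing and
\[
\int_{t_0}^\infty(\cT+\Delta)\,\frac{dt}t\le C,
\]
with $C$ independent of $t_0$. So there is $t_1\in(t_0,\sqrt{t_0})$ at which $\cT+\Delta\le C/|\log t_0|$.

For $|y|\ge1$ we have $D\ge cF$, so this region contributes at most $C\Delta$ to $\cE$. Since $r^2\le C\varphi$, we also have
\begin{equation}\label{core}
\sup_{|y|\le2}w^2\le C\int_{|y|\le2}w''^2+C\int_{1\le|y|\le2}w^2\le C(\cT+\Delta).
\end{equation}
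For small $t_0$ it follows that $\cE(t_1)\le C/|\log t_0|$. Hence $\cE(t)\le C/|\log t_0|$ for all $t\ge\sqrt{t_0}$.

\emph{Step 3: conclusion.} Fix $t>0$ and let $t_0\to0$. Along a subsequence, $L(t)$ converges to some $\ell(t)>0$. By Fatou's lemma, $h(x,t)=\ell(t)F(x/\ell(t))$. Thus $h$ is positive and smooth for $t>0$, and $\ell(t)=h(0,t)$. Evaluating \eqref{tfe} at $x=0$ gives $\ell'=\ell^{m-3}$. Since $\ell(0+)=0$, we conclude that $\ell=L_*$.
\end{proof}

\subsection{Behavior for small times}

We can now prove the theorems.

\begin{proof}[Proof of Theorem~\ref{thm-cone}]
\emph{(i):} Let $\theta=a$. By Lemma~\ref{lem-apriori}, every entropy solution belongs to $\cK$ for a suitable $C_0$. Proposition~\ref{prp-liou} applies.

\emph{(ii):} By Lemma~\ref{lem-apriori}, either $N(t)=0$ or $1\le CtN(t)^{m-4}$. If $m=4$, then $N=0$ for $t<1/C$, and we iterate. Let $m>4$. By \eqref{energy}, $N(t)$ is comparable to the continuous function $\max_{s\le t}h(0,s)$, which vanishes at $t=0$. If $N\not\equiv0$, then $N$ takes arbitrarily small positive values at bounded times. This is a contradiction. Hence $N\equiv0$, that is, $h=\theta|x|$.
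\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-merge}]
Let $\theta=a$ and $\lambda_j\to0$. By Lemma~\ref{lem-apriori} and (R1), a subsequence of $h_{\lambda_j}$ converges locally uniformly to a function $\bar h$ with initial data $a|x|$. By (R2), the convergence is smooth on $\{\bar h>0,\ t>0\}$.

On compact subsets of $\{\bar h<\delta\}$, the fluxes are eventually $O(\delta^{m/2})$ in $L^2$. So $\bar h$ solves the equation in distributions. The bound $N\le C_0t^\alpha$ is scale invariant and passes to the limit by lower semicontinuity.

The initial entropies $\Gamma_{1/5}(h_{\lambda_j}(\cdot,0))$ are bounded in $L^1_{\rm loc}$, because $\frac{11}5-m>-1$. So \eqref{ent1} with $s=\frac15$ bounds the integrals in \eqref{zca} uniformly, and $\bar h$ has zero contact angle. Hence $\bar h\in\cK$, and $\bar h=H$ by Proposition~\ref{prp-liou}. This proves the theorem.

All bounds above depend only on $\hin$. The argument therefore also applies if the solution varies with $j$. So the convergence is uniform over all solutions with the given data.
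\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
Let $h$ and $g$ be entropy solutions, and set $w:=h-g$. Let $\theta_i$ be the slope at $x_i$, and put $H_i(x,t):=H_{\theta_i}(x-x_i,t)$. For a large constant $Y$, we distinguish the inner region $\{d\le Yt^\alpha\}$ from the outer region $\{d>Yt^\alpha\}$.

In the inner region, Theorem~\ref{thm-merge} shows that both solutions approach $H_i$ smoothly in self-similar variables. In the outer region, \eqref{vbound} and (R2), applied at the scale $d(x)$, give
\begin{equation}\label{outer}
cd\le g\le Cd,\qquad|\partial_x^jg_t|\le Cd^{m-3-j}\quad(j=0,1,2).
\end{equation}
The same holds for $h$, and the constants do not depend on large $Y$.

So both solutions are positive and smooth for small $t>0$. In the outer region $|w|\le Ctd^{m-3}$, so $|w|/g\le CY^{m-4}$. Since $Y$ is arbitrary, $h/g\to1$ uniformly as $t\to0$. Adding up the two regions, we find
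\begin{equation}\label{M0}
M(t):=\int_\T g\varphi(h/g)\,dx\le Ct^{2\alpha}|\log t| .
\end{equation}
By \eqref{rel},
\begin{equation}\label{M1}
\frac{2\alpha}tM-M'=Q_g(w)+\int\Big(\frac{2\alpha}tg-kg_t\Big)\varphi .
\end{equation}

We write $Q_g(w)$ as the integral of \eqref{integrand}, with $g$ in place of $F$. In a small fixed neighborhood of $x_i$ we choose $\psi=H_i^\nu H_{i,x}/(x-x_i)$. In the outer part of this neighborhood, $g/d$, $|g_x|$, $H_i/d$ and $|H_{i,x}|$ are all close to $\theta_i$. We can therefore extend $\psi$ to $\T$ such that, in the whole outer region,
\[
\psi\ge\tfrac12g^{\nu-1}g_x^2,\qquad cd^{m-3}\le\psi\le Cd^{m-3},\qquad|\psi_x|\le Cd^{m-4}.
\]
We minimize over $w_{xx}$ and $w_x$ as in Lemma~\ref{lem-form}. After the first minimization, the coefficient of $w_x^2$ is at least $\psi/3$. So in the outer region the integrand \eqref{integrand} is at least
\[
-Cd^{m-5}w^2\ge-CY^{m-4}t^{-1}g\varphi .
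\]
By \eqref{outer}, we also have $|g_t|\le CY^{m-4}g/t$ there. We now fix $Y$ so large that the outer region contributes at least $\frac\alpha t\int_{\rm outer}g\varphi$ to \eqref{M1}.

In the inner region around $x_i$, we normalize the slope to $a$ and pass to self-similar variables. The coefficients of \eqref{integrand} converge uniformly to those in Lemma~\ref{lem-form}, and $\varphi=(1+o(1))r^2/2$. Recall that $\Lambda/m\le0.52$. Up to a positive scaling factor, the contribution to \eqref{M1} is thus at least
\[
\int_{\rm inner}\Big(\frac14F^kw''^2+\frac15Dr^2-o(1)w^2\Big)dy .
\]
By the first inequality in \eqref{core}, this is at least $c\int_{\rm inner}Fr^2\,dy$ for small $t$.

Combining the two regions, we obtain $c>0$ and $t_*>0$ such that
\[
M'\le\frac{2\alpha-c}tM\qquad\text{on }(0,t_*].
\]
The time $t_*$ does not depend on the solutions, because the convergence in Theorem~\ref{thm-merge} is uniform. By \eqref{M0},
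\[
M(t)\le(t/s)^{2\alpha-c}M(s)\le Ct^{2\alpha-c}s^c|\log s|\to0\qquad\text{as }s\to0 .
\]
Hence $h=g$ on $\T\times[0,t_*]$.
\end{proof}

\end{document}
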